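\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\LL}{\mathbb L}
\newcommand{\FF}{\mathbb F}
\newcommand{\II}{\mathbb I}
\newcommand{\tL}{\tilde{\mathbb L}}
\newcommand{\tF}{\tilde{\mathbb F}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{m}
\DeclareMathOperator{\rk}{rank}

\title{\sc\Large Existence and Classification of Recursion Operators\\ for Multidimensional Dispersionless Integrable Systems}
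\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the recursion operators of a determined system of PDEs, of any order and in $d\geq3$ independent variables, that has a nondegenerate faithful Lax pair of vector fields. They form a commutative field. This field embeds into the field of local first integrals of the pair, and coincides with it if the pair can be written without derivatives in the spectral parameter. Thus every such isospectral pair yields a recursion operator, whereas the dispersionless KP equation has only constant ones. For scalar second-order equations with a pair of commuting fields of this kind, linear in the spectral parameter, we prove that Sergyeyev's construction always succeeds and give a closed formula for its result. We also prove his conjecture that the operators in this construction form a Lax pair.
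\end{abstract}

\section*{Introduction}
Recursion operators (ROs) are the standard source of hierarchies of symmetries \cite{olver}. In three or more independent variables they are scarce: for instance, the KP equation has no regular RO \cite{zk}. Many dispersionless systems nevertheless have them, once an RO is understood as a B\"acklund auto-transformation of the linearized system \cite{pap,gut,marv}.

Such ROs have been found using partner symmetries \cite{mns}, the adjoint action of the Lax operators \cite{ms}, and Cartan's equivalence method \cite{mor}; see also \cite{bog}. Sergyeyev \cite[Proposition 1]{s1} showed that two first-order relations $A_i\tilde U=B_iU$ define an RO provided that $A_i,B_i$ satisfy certain identities, and proposed to look for these operators by modifying a given Lax pair. For scalar second-order equations he later reduced the search to an overdetermined system for four functions \cite{s2}. That system was solvable in every case tried, but its solvability in general was left open.

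All these methods are conditional: they produce an RO if some Ansatz works. Marvan and Sergyeyev \cite{ms} point out that the systems admitting such ROs have not been characterized. Manakov and Santini \cite{msa} note the lack of results for Lax pairs containing derivatives with respect to the spectral parameter $\la$.

Below we replace the sufficient conditions of \cite{s1} by an existence and classification theorem, Theorem~\ref{main}. The order of the system and the number of unknowns are arbitrary, and the Lax vector fields may depend on $\la$ algebraically and may contain $\p_\la$. We require that the pair detect all characteristic modes of the system. If the characteristic polynomial is irreducible, this holds unless the Lax equations can be solved completely in local functions. Theorem~\ref{first} shows that for scalar second-order equations with commuting Lax fields linear in $\la$, and for a class of systems, the RO has exactly the form proposed in \cite{s1,s2}. Theorem~\ref{conj} goes in the opposite direction and proves Conjecture~1 of \cite{s1}.

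We use three ideas from earlier work. The element $G$ below is the analogue for vector fields of Marvan's characteristic element \cite{mzcr}. The quantities $\xi^r$ are a formal version of the pseudopotentials of \cite{ms}. The divisibility statement in Proposition~\ref{fake} is the characteristic property of Lax pairs due to Calderbank and Kruglikov \cite{ck}.

Section~\ref{pr} fixes the setting, and Section~\ref{cj} deals with the conjecture. The main theorem is proved in Section~\ref{ro} and the explicit formula in Section~\ref{fo}. Sections~\ref{ex} and~\ref{co} contain examples and a short discussion.

\section{Preliminaries}\label{pr}
Consider a holomorphic system
\begin{equation}\label{sys}
F_I=0,\quad I=1,\dots,N,
\end{equation}
for $N$ functions $u^\alpha$ of $x^1,\dots,x^d$. We work locally and over $\mathbb C$, under the usual regularity assumption: the $F_I$ and their total derivatives define a submanifold of the infinite jet space and generate its ideal, cf.\ \cite{kv}. Let $K$ be the field of germs of meromorphic local functions on this submanifold. Let $\cD=K[D_1,\dots,D_d]$ be the ring of operators in total derivatives, filtered by order. We write $\sigma$ for principal symbols and put $\theta_j=\sigma(D_j)$.

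Let $\ell$ be the linearization of (\ref{sys}). We assume that the system is {\em determined}, i.e., $\Delta=\det\sigma(\ell)\ne0$. The module of Cartan forms is $\cM=\cD^{1\times N}/\cD^{1\times N}\ell$, and linearization of functions is a derivation $\delta:K\to\cM$ commuting with all $D_j$. The module $\gr\cM$ is the cokernel of $\sigma(\ell)$. By Cramer's rule, polynomials coprime to $\Delta$ act on it injectively, also after an extension of $K$.

We need some standard facts on filtered modules \cite[Appendix D]{htt}. Fix an irreducible form $q\in K[\theta]$. For a finitely generated $\cD$-module $\cJ$ with a good filtration, the length $\mult(\cJ)$ of $\gr\cJ$ localized at $(q)$ is independent of the filtration and additive in exact sequences. For other modules take the supremum over finitely generated submodules. One has $\mult(\cJ)=0$ exactly when each element is killed by an operator whose symbol is not divisible by $q$. Similarly, a module with a good filtration has the same rank as its graded module. We also use two facts about a field $E$ with derivations:
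\begin{itemize}\itemsep0pt
\item[(L1)] in a differential module, vectors killed by the derivations and linearly independent over the constants are linearly independent over $E$;
\item[(L2)] an invariant subspace of $E^n$ has a basis of constant vectors, namely its reduced echelon basis.
\end{itemize}

\subsection*{Recursion operators}
Let $S\subset\cD$ consist of the operators with symbols coprime to $\Delta$. It is an Ore set, since any element of $\cD/\cD s$ or $\cD/s\cD$ is killed by an operator whose symbol is a power of $\sigma(s)$. Denote the localization by $\cD_S$. A {\em recursion operator} is an $N\times N$ matrix $R$ over $\cD_S$ such that
\[
\ell R=R'\ell
\]
for some matrix $R'$ over $\cD_S$. The ROs modulo the trivial ones, i.e., the left multiples of $\ell$, form an algebra $\mathfrak R$. The map $R\mapsto R'$ identifies $\mathfrak R$ with the endomorphism algebra of the right module $\cD_S^N/\ell\cD_S^N$.

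This covers the B\"acklund auto-transformations with local coefficients. Such a transformation consists of a finitely generated module $\cM'\supset\cM$, describing a symmetry $U$ together with nonlocal variables, and a homomorphism $\cM\to\cM'$, describing the new symmetry $\tilde U$. The nonlocal variables are required to be determined by $U$ up to functions of at most $d-2$ variables, i.e., the characteristic variety of $\cM'/\cM$ has codimension at least two. Then $\cM'/\cM$ is $S$-torsion, and localization gives an RO. Conversely, $R$ gives such a transformation with $\cM'=\cM+\cM R$.

\subsection*{Lax pairs}
Let $\LL$ be a finite extension of $K(\la)$, and extend $D_j$ and $\delta$ to $\LL$ so that they kill $\la$. Let $\mathcal V$ be the $\LL$-span of $D_1,\dots,D_d,\p_\la$. For $X=\sum X^jD_j+X^\la\p_\la$ put $X(\theta)=\sum X^j\theta_j$. A {\em Lax pair} is a plane $\Pi\subset\mathcal V$ spanned by commuting fields $X_1,X_2$ with linearly independent $X_1(\theta),X_2(\theta)$. After renumbering the $x^j$ it has a {\em normalized} commuting basis
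\begin{equation}\label{norm}
X_i=D_i+\sum_{j\geq3}X_i^jD_j+X_i^\la\p_\la,\quad i=1,2,
\end{equation}
and $\nu=\mathcal V/\Pi$ can be identified with the span of $D_3,\dots,D_d,\p_\la$. The {\em local first integrals} form the field
\[
\II=\{f\in\LL: X_1f=X_2f=0\}.
\]

Let $\FF$ be the field of fractions of $\LL[\theta]/(X_1(\theta),X_2(\theta))$. We call the pair {\em nondegenerate} if $\FF$ is generated over $K$ by the $\theta_j$, and the resulting single relation $q(\theta)=0$ among them is absolutely irreducible of degree at least two. In other words, the spectral parameter is a rational function on the dispersion cone $q=0$, and this cone is not a hyperplane. For $X_i=\la a_i-b_i$, with $a_i,b_i$ in the $K$-span of the $D_j$, this holds whenever
\begin{equation}\label{q}
q=a_1(\theta)b_2(\theta)-a_2(\theta)b_1(\theta)
\end{equation}
has rank at least three. All our pairs are nondegenerate, and $\mult$ always refers to their $q$.

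The fields $X_i$ act on $\nu\otimes_K\cD$ and on $\nu\otimes_K\cM$ by
$X(w\otimes h)=[X,w]\otimes h+\sum X^jw\otimes D_jh$. Consider the de Rham complex of $\Pi$,
\begin{equation}\label{cx}
\nu\otimes\cD\to(\nu\otimes\cD)^2\to\nu\otimes\cD,\qquad w\mapsto(X_1w,X_2w),\quad (w_1,w_2)\mapsto X_1w_2-X_2w_1 .
\end{equation}
Its graded complex is the Koszul complex of $X_1(\theta),X_2(\theta)$. Hence (\ref{cx}) is exact in the middle, and its cokernel $\cN$ is a right $\cD$-module with
$\gr\cN=\nu\otimes_\LL\LL[\theta]/(X_1(\theta),X_2(\theta))$.
Invariantly, the last term of (\ref{cx}) is $\Lambda^2\Pi^*\otimes\nu\otimes\cD$, so a change of commuting basis just multiplies it by a determinant. For a submodule $\cJ\subset\cN$ let $\sigma(\cJ)\subset\FF\otimes_\LL\nu$ be the $\FF$-span of the symbols of its elements. We use the same notation in $\cN\oplus\cN$, where the filtration of one summand may be shifted.

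The elements $\omega_i=\delta X_i\in\nu\otimes\cM$ satisfy $X_1\omega_2=X_2\omega_1$. Lifting them to $\nu\otimes\cD^{1\times N}$ we get
\begin{equation}\label{G}
X_1\omega_2-X_2\omega_1=G\ell .
\end{equation}
The class of $G$ in $\cN^{1\times N}$, again denoted by $G$, does not depend on the lifts and satisfies $G\ell=0$. In practice one reads it off from the identity $[X_1,X_2]=\sum G^I(F_I)$ on the jet space. Put $\cI=G\cD^N\subset\cN$ and $\cA=\sigma(\cI)$. We call the pair {\em faithful} if $\Delta$ is proportional to a power $q^e$ and $\dim\cA\geq e$.

\begin{prop}\label{fake}
If $G=0$, then near a generic point the equations $X_iz=0$ have $d-1$ independent solutions which are holomorphic functions of $\la$ and of a finite jet of $u$. If $G\neq0$, then $q$ divides $\Delta$; if moreover $\Delta$ is irreducible, the pair is faithful.
\end{prop}
\begin{proof}
If $G\ne0$, then $\sigma(G)\sigma(\ell)=0$ over $\FF$ and $\cA\ne0$, which gives the second assertion.

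If $G=0$, then by exactness of (\ref{cx}) we have $\omega_i=X_i\xi$ with $\xi\in\nu\otimes\cM$. Use the basis (\ref{norm}), let $y$ run over $x^3,\dots,x^d,\la$, and put
$\vartheta^y=dy-X_1(y)dx^1-X_2(y)dx^2-\xi(y)$.
The equations $[X_1,X_2]=0$ and $\omega_i=X_i\xi$ say that the Lie derivatives along $X_i$ preserve the span of these forms. Therefore, modulo this span, $d\vartheta$ is a column $\Omega$ with entries in $\LL\otimes\Lambda^2\cM$, and $X_i\Omega$ is a matrix of functions times $\Omega$. Choose a constant combination $X$ of $X_1,X_2$ with $X(\theta)$ coprime to $\Delta$. Then $X(\theta)\otimes1+1\otimes X(\theta)$ is injective on $\gr\cM\otimes\gr\cM$, as one sees from the highest degree in the first factor. So $X$ raises the order of any nonzero $\Omega$, whence $\Omega=0$. The Frobenius theorem on a finite jet space now gives the solutions.
\end{proof}

\section{Lax pairs from recursion operators}\label{cj}
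Let $A_i=a_i+A_i^0$ and $B_i=b_i+B_i^0$, where $a_i,b_i$ are scalar vector fields in total derivatives, $a_1,a_2$ are linearly independent, and $A_i^0,B_i^0$ are square matrices. Proposition~1 of \cite{s1} states that the relations
\begin{equation}\label{R}
A_i\tilde U=B_iU,\quad i=1,2,
\end{equation}
define an RO if, for some operators $L,M$ of order at most one,
\begin{equation}\label{cond}
[A_1,A_2]=[B_1,B_2]=0,\quad A_1B_2-A_2B_1=L\ell,\quad \ell=M(B_1A_2-B_2A_1).
\end{equation}
Proposition~2 of \cite{s1} is the analogue with $\ell$ replaced by its adjoint. The following is Conjecture~1 of \cite{s1}. Here the system need not be determined.

\begin{thm}\label{conj}
If (\ref{cond}) holds for $\ell$ or for its adjoint, then $[\la A_1-B_1,\la A_2-B_2]=0$.
\end{thm}
\begin{proof}
The commutator equals $-\la\Phi$, where
\[
\Phi=[A_1,B_2]+[B_1,A_2]=(LM+1)(B_1A_2-B_2A_1)
\]
has order at most one. If the form (\ref{q}) is nonzero, the last factor has a nonzero scalar symbol of degree two. This forces $LM+1=0$.

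If (\ref{q}) vanishes, then $b_i=\phi a_i$ for a function $\phi$. From $[a_1,a_2]=[b_1,b_2]=0$ we get $a_i(\phi)=0$, so $\Phi$ has order zero. It also lies in the left ideal generated by $A_1,A_2$. After renumbering the $x^j$, the monomials $D_3^{k_3}\cdots D_d^{k_d}A_1^{k_1}A_2^{k_2}$ form a basis of matrix operators over matrix functions. As $A_1$ and $A_2$ commute, the ideal is spanned by the monomials with $k_1+k_2>0$. Hence $\Phi=0$.
\end{proof}

\section{Recursion operators from Lax pairs}\label{ro}
\begin{thm}\label{main}
Let a determined system (\ref{sys}) have a nondegenerate faithful Lax pair.
\begin{itemize}\itemsep0pt
\item[i)] The algebra $\mathfrak R$ is a commutative field, and there is a natural embedding $\mathfrak R\to\II$, $R\mapsto f_R$.
\item[ii)] If $\II$ contains some $f$ with $\p_\la f\neq0$, in particular if $X_1,X_2$ do not involve $\p_\la$, then this embedding is an isomorphism, and $GR'=f_RG$.
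\end{itemize}
\end{thm}
We call $f_R$ the {\em symbol} of $R$. The hypothesis of ii) says that $\p_\la$ disappears from the pair when $f$ is taken as the new spectral parameter. Suppose that $X_1,X_2,\p_\la$ and their iterated commutators span $\mathcal V$. Then first integrals with $\p_\la f=0$ are constant, and we obtain a criterion: {\em a nonconstant RO exists if and only if $\p_\la$ can be removed by a change of the spectral parameter within $\LL$.}

The proof occupies the rest of this section. We use the basis (\ref{norm}).

\begin{lem}\label{mu}
For every submodule $\cJ$ of $\cN$ or of $\cN\oplus\cN$ we have $\mult(\cJ)=\dim\sigma(\cJ)$.
\end{lem}
\begin{proof}
For a subquotient $\cJ$ with the induced filtration put $\rho(\cJ)=\dim_\FF\FF\otimes_{K[\theta]}\gr\cJ$. By nondegeneracy this equals $\dim\sigma(\cJ)$ for submodules, and $\rho(\cN)=d-1$. Any $k$ elements with independent symbols generate a submodule with a good filtration whose graded module maps onto a module of rank $k$ over $K[\theta]/(q)$. Thus $\rho\leq\mult$. Both are additive, so it suffices to prove $\mult(\cN)\leq d-1$.

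Let $\mathcal C$ be the smooth projective curve over $K$ with function field $\LL$. At a closed point with local parameter $y$, the elements of $\mathcal V$ preserving the local ring are freely generated by $\p_y$ and the extensions of the $D_j$ that kill $y$. So $\mathcal V$ extends to a vector bundle on $\mathcal C$, and $\Pi$ to an involutive subbundle. Put $\mathcal E=\Lambda^2\Pi^*\otimes\mathcal V/\Pi$. For sections $X$ of $\Pi$ and $t$ of $\mathcal E$, the element
\begin{equation}\label{rel}
\mathrm{Lie}_Xt\otimes1+\textstyle\sum_j X^jt\otimes D_j
\end{equation}
depends only on $X\otimes t$ and vanishes in $\cN$. For a nonzero reduced effective divisor $E$ let $\Pi_E\subset\Pi$ be the sheaf of fields tangent to $E$. Their Lie derivatives preserve $\mathcal E(kE)$. Hence (\ref{rel}) defines a map
\[
H^0(\Pi_E\otimes\mathcal E(kE))\otimes\cD\to H^0(\mathcal E(kE))\otimes\cD ,
\]
whose cokernel $\cN_k$ maps to $\cN$. Any finite subset of $\cN$ lies in the image for a suitable $E$ and all large $k$.

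Consider the map $\Pi_E\to\mathcal O$, $X\mapsto X(\theta)$, on $\mathcal C\times\operatorname{Spec}K[\theta]_{(q)}$. It is onto over each closed point of $\mathcal C$. Indeed, tangency is one condition on a plane, so some $X(\theta)$ is a nonzero linear form there, and such a form is coprime to $q$. Over the generic point the cokernel is $\FF$, which has length one. By Serre's vanishing theorem \cite[III.5.2]{har}, for large $k$ the sequence $\Pi_E\to\mathcal O\to\FF\to0$ stays exact after tensoring with $\mathcal E(kE)$ and taking global sections. So the cokernel of the symbol map has length $d-1$ at $(q)$. Since $\gr\cN_k$ is a quotient of that cokernel, $\mult(\cN_k)\leq d-1$.
\end{proof}

We have $\mult(\cD^N/\ell\cD^N)=e$. Faithfulness and Lemma~\ref{mu} now show that $\dim\cA=e$, and that $G$ induces an isomorphism of $\cD_S^N/\ell\cD_S^N$ onto $\cI_S=\cI\otimes_\cD\cD_S$. Thus
\begin{equation}\label{end}
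\mathfrak R=\operatorname{End}\cI_S .
\end{equation}
Note that $\cN$ has no $S$-torsion, as is clear from $\gr\cN$.

\subsection*{Wave functions as coordinates}
Adjoin to $\LL$ solutions $z^0,\dots,z^{d-2}$ of $X_iz=0$, treating them and their derivatives by $D_3,\dots,D_d,\p_\la$ as independent variables. If $X_i\la=0$, we may instead take $z^0=\la$ and adjoin only the others. Call the resulting field $\tL$, and let $C$ be its subfield killed by $X_1,X_2$. Let $\p_r$ be the basis of $\tL\otimes\nu$ dual to the $z^r$. The fields $X_i,\p_r$ all commute, being dual to the functions $x^i,z^r$. Put
\[
\cZ=C[\p_0,\dots,\p_{d-2}],\qquad \cT=(\tL\otimes_K\cD)\big/\textstyle\sum_i X_i(\tL\otimes_K\cD).
\]
Then $\cT$ is a left $\cZ$-module and a right $\cD$-module, and every $t\in\cN$ has components $t^r=t(z^r)\in\cT$. Writing $\zeta_r$ for the symbol of $\p_r$, we have
\[
\gr\cT=\tL[\zeta]/(\tau),\qquad \tau=\sum\zeta_r\p_\la z^r,\qquad\theta_j=\sum\zeta_rD_jz^r .
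\]
Let $\tF\supset\FF$ be the field of fractions of this ring, and let $X_i$ act on $\tL(\zeta)$ with $X_i\zeta_r=0$. In $\tF$ the element $\tau_i=X_i\tau$ equals $-\sum_j(\p_\la X_i^j)\theta_j$. These two elements cannot both vanish, for otherwise the $X_i^j$ would be algebraic over $K$, contrary to nondegeneracy. Say $\tau_1\neq0$ in $\tF$, and put
\[
Y=\tau_1^{-1}X_1,\qquad H=X_2-\tau_2Y .
\]
Since $H\tau=0$, the derivation $H$ acts on $\tF$.

\begin{lem}\label{tr}
a) The ring $C[\zeta]$ embeds into $\tF$, so $\cT$ is torsion-free over $\cZ$.

b) Let $\hat q\in\cD$ have symbol $q$. There are $\kappa,\kappa'\in\FF$, $\kappa\neq0$, with the following property. If $t\in\cT$ has order $k$, then $t\hat q$ has order at most $k+\deg q-1$, and its symbol in that degree is $(\kappa H+\kappa')\sigma(t)$. Consequently, for $\cJ$ as in Lemma~\ref{mu}, the $\tF$-span of $\sigma(\cJ)$, written in components, is $H$-invariant.
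\end{lem}
\begin{proof}
a) If $\tau^kp\in C[\zeta]$ with $k\geq1$ and $\tau\nmid p$, applying $X_1$ gives $\tau\mid\tau_1p$, which is impossible.

b) Write $\hat q=X_1\hat h_1+X_2\hat h_2+\hat h_0$ with $\hat h_i\in\LL\otimes\cD$ of order at most $\deg q-1$, and let $h_i$ be their symbols in this degree. Differentiating $q=h_1X_1(\theta)+h_2X_2(\theta)$ with respect to $\la$ and $\theta$ shows that $h_1\tau_1+h_2\tau_2=0$ and $(h_1,h_2)\neq0$ in $\FF$. So $h_1X_1+h_2X_2$ is a nonzero multiple of $H$. Represent $t$ as $P\cdot1$, where $P$ is an operator of order $k$ in the $\p_r$ with coefficients in $\tL$. Then $t\hat q=P\hat h_0-[X_1,P]\hat h_1-[X_2,P]\hat h_2$ in $\cT$, and the claim follows.
\end{proof}

\subsection*{Variation of first integrals}
We now use the fact that $\ell$ is the linearization of the system that carries the Lax pair. Let $\hat\cD$ be the ring of formal series $\sum_{k\leq k_0}p_k$, where $p_k\in\tL(\theta)$ is homogeneous of degree $k$ with denominator coprime to $q$, multiplied by the usual rule for pseudodifferential symbols. Put $\hat\cM=\hat\cD^{1\times N}/\hat\cD^{1\times N}\ell$, with $\p_\la$ acting on coefficients. This filtered module is complete and separated, and $\gr\hat\cM$ is the homogeneous localization of $\tL\otimes\gr\cM$ at $(q)$. Hence $\hat\cM$ contains $\tilde\cM=\tL\otimes\cM$. Moreover, $X_1$ is bijective on $\hat\cM$ and $H$ is injective on $\tF\otimes_{\tL}\hat\cM$, because their symbols are nonzero linear forms.

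Put $\xi^r=X_1^{-1}\omega_1^r$. From $X_1\omega_2=X_2\omega_1$ we get $X_2\xi^r=\omega_2^r$. Thus $-\xi^r$ solves the linearization of $X_iz^r=0$. So $\delta z^r=-\xi^r$ extends $\delta$ to a derivation $\tL\to\hat\cM$ commuting with $D_j$ and $\p_\la$. Set $\delta\zeta_r=0$ and
\[
\nabla g=\delta g+\sum_r\p_r(g)\xi^r,\qquad \nabla'g=\nabla g-Y(g)\nabla\tau .
\]
The derivation $\nabla$ commutes with $X_i$, since $X_i\xi^r=\omega_i^r$. The derivation $\nabla'$ kills $\tau$, so it induces a derivation $\tF\to\tF\otimes_{\tL}\hat\cM$.

Let $\cR$ be the module of rows $Q$ over $\cZ$ with $\sum Q_rG^r=0$. Their symbols annihilate $\cA$, so by Lemma~\ref{tr}a)
\begin{equation}\label{rk}
\rk\cR\leq d-1-e .
\end{equation}
Give the $\p_r$ arbitrary positive integer weights, and denote their symbols for the weight filtration by new variables $\eta_r$. Let $\cB\subset C(\eta)^{d-1}$ be the annihilator of the weighted symbols of the elements of $\cR$. By (\ref{rk}), $\dim\cB\geq e$. By Lemma~\ref{tr}a), $\langle\zeta,v\rangle=\sum\zeta_rv^r$ is nonzero in $\tF(\eta)$ for every nonzero $v\in\cB$.

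\begin{lem}\label{var}
a) If $g\in\tF$ and $Hg=0$, then $\nabla'g=0$.

b) Let $W$ be a row over $\tF\otimes_C\cZ$ of weight at most $k$, and let $\sum W_r\xi^r\in\tF\otimes\tilde\cM$. Then the part of $W$ of weight $k$ annihilates $\cB$.
\end{lem}
\begin{proof}
a) As $\nabla$ commutes with $X_1$ and $X_2$, we have $[\nabla',H]g=X_1(g)h$ with $h$ independent of $g$. Taking $g=\tau$ gives $h=0$. So $Hg=0$ implies $H\nabla'g=0$, and $H$ is injective.

b) For $Q\in\cZ$ the class of $Q\xi^r$ in $\hat\cM/\tilde\cM$ is killed by $X_1,X_2$. Expanding $W$ in a basis of $\tF$ over $C$ and using (L1), we may assume that $W$ is a row over $\cZ$ and $\sum W_r\xi^r=h\in\tilde\cM$. Apply $X_i$ and pass to lifts: $\sum W_r\omega_i^r=X_ih+n_i\ell$ for some $n_i$. By (\ref{G}), $\sum W_rG^r\ell=(X_1n_2-X_2n_1)\ell$. Cancelling $\ell$ gives $W\in\cR$.
\end{proof}

When $z^0=\la$, let $\tL_0\subset\tL$ be generated over $\LL$ by the $z^r$ and their derivatives by the $D_j$ only. Put $C_0=C\cap\tL_0$, $\zeta'=(\zeta_1,\dots,\zeta_{d-2})$ and $\tF_0=\tL_0(\zeta')$. Then $\FF\subset\tF_0\subset\tF$, and $H$ preserves $\tF_0$.

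\begin{lem}\label{rig}
a) If $g\in\FF$ and $Hg=0$, then $g\in\II$.

b) If $\varphi\in\operatorname{End}_\FF\cA$ and the $\tF$-span of its graph is $H$-invariant, then $\varphi$ is multiplication by an element of $\II$.

c) If $z^0=\la$, $g\in\tF_0$ and $Hg=0$, then $g\in C_0(\zeta')$.
\end{lem}
\begin{proof}
Write $\simeq$ for equality modulo $\tF\otimes\tilde\cM$ and multiples of the undifferentiated $\xi^r$. Then $\nabla g\simeq0$ for $g\in\LL$, and $\nabla w^r\simeq-\sum_s w^s\p_s\xi^r$ for $w\in\nu$. The latter applies in particular to the coefficients of $\theta_3,\dots,\theta_d,\tau$. In a) and b) all weights equal one.

a) Regard $g$ as an element of $\LL(\theta_3,\dots,\theta_d)\subset\tL(\zeta)$. Then
\[
\nabla'g\simeq-\sum_{r,s}g_s\zeta_r\p_s\xi^r,\qquad g_s=\frac{\p g}{\p\zeta_s}-Y(g)\frac{\p\tau}{\p\zeta_s}.
\]
Lemma~\ref{var} gives $\langle\zeta,v\rangle\sum g_s\eta_s=0$ for $v\in\cB$, so all $g_s$ vanish in $\tF$. The forms $\theta_3,\dots,\theta_d,\tau$ are a basis of linear forms in $\zeta$. Hence $\p g/\p\theta_j=0$ and $Yg=0$. Together with $Hg=0$ this gives $g\in\II$.

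b) It suffices to show that $\varphi$ is scalar, for then the scalar is killed by $H$ and a) applies. So let $e\geq2$. For $w\in\FF\otimes\nu$ the same computation gives
\[
\nabla'w^p\simeq-\sum_sw^s\p_s\xi^p+\sum_{r,s}w^p_s\,\zeta_r\p_s\xi^r
\]
with some $w_s^p\in\tF$. Since $\dim\cB\geq2$, the $\tF(\eta)$-span of $\cB$ contains $v\neq0$ with $\langle\zeta,v\rangle=0$. By (L2), the span of the graph is defined by linear equations with coefficients killed by $H$, and hence by $\nabla'$. So $(\nabla'w,\nabla'(\varphi w))$ satisfies these equations for all $w\in\cA$. By Lemma~\ref{var}b), so does $(\langle\eta,w\rangle v,\langle\eta,\varphi w\rangle v)$. Therefore $v$ is an eigenvector of $\varphi$ over $\tF(\eta)$, and its eigenvalue $g$ satisfies $\langle\eta,\varphi w\rangle=g\langle\eta,w\rangle$ for all $w\in\cA$. Being algebraic over $\FF$, this eigenvalue does not depend on $\eta$. Thus $\varphi w=gw$.

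c) Now $D_3,\dots,D_d$ are combinations of $\p_1,\dots,\p_{d-2}$, and so is $\p_\la-\p_0$. Hence the only term of $\nabla'g$ containing $\p_0$ is $Y(g)\sum\zeta_r\p_0\xi^r$. Give $\p_0$ a large weight. Lemma~\ref{var} yields $Yg=0$, so $X_1g=X_2g=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
i) Let $T\neq0$ be an endomorphism of $\cI_S$, and put $\cJ=\{t\in\cI:Tt\in\cI\}$. The quotient $\cI/\cJ$ is $S$-torsion. By Lemma~\ref{mu} there are $t_1,\dots,t_e\in\cJ$ whose symbols form a basis of $\cA$, and they generate $\cI_S$. So $k=\max_j(\ord Tt_j-\ord t_j)$ is finite.

Consider the graph $\{(t,Tt):t\in\cJ\}\subset\cN\oplus\cN$, with the second filtration shifted by $k$. Its multiplicity is $e$, so its symbol space is spanned by the symbols of the $(t_j,Tt_j)$. This space is thus the graph of a nonzero map $\varphi:\cA\to\cA$, homogeneous of degree $k$. By Lemmas~\ref{tr}b) and~\ref{rig}b), $\varphi$ is multiplication by some nonzero $f\in\II$. Hence $k=0$ and
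\[
\sigma(Tt)=f\sigma(t)\quad\text{for all }t\in\cJ .
\]
This formula shows that $T\mapsto f$, $0\mapsto0$, is an injective ring homomorphism, and that $T$ is injective. As $\cI_S$ has finite length, $T$ is invertible. In view of (\ref{end}) this proves i).

ii) We must show that multiplication by any $f\in\II$, which is an endomorphism of $\cN$, preserves $\cI_S$. Every element of $\II$ either depends on $\la$ or is a difference of two that do, so assume $\p_\la f\ne0$. Taking $f$ as the spectral parameter does not change $\mathcal V$, $\Pi$ or $\cN$. It subtracts $(\delta f/\p_\la f)\p_\la$ from $\delta$, so it changes $\omega$ by a coboundary and preserves $G$. We may therefore assume that $f=\la=z^0$. Then $G^0=0$.

Let $\cZ_0=C_0[\p_1,\dots,\p_{d-2}]$, and let $\mathcal S$ be the $\cZ_0$-module of maps
\[
\phi:\cI\to\cT,\qquad \phi(t)=\sum_{r\geq1}Q_rt^r,\quad Q_r\in\cZ_0 .
\]
We claim that
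\begin{equation}\label{rkS}
\rk\mathcal S\leq e .
\end{equation}
Filter $\mathcal S$ by $\ord\phi=\max_{t\neq0}(\ord\phi(t)-\ord t)$. This filtration is bounded below because $\cI$ is finitely generated. The symbol $\sigma(\phi)$ is a $K[\theta]$-linear map $\gr\cI\to\tL_0[\zeta']$. By nondegeneracy it extends to a linear functional on $\tF_0\otimes_\FF\cA$. Since $\phi(t\hat q)=\phi(t)\hat q$, Lemma~\ref{tr}b) shows that this functional commutes with $H$.

By (L2), $\tF_0\otimes\cA$ has a basis $w_1,\dots,w_e$ killed by $H$. By Lemma~\ref{rig}c), all $\sigma(\phi)(w_j)$ lie in $C_0(\zeta')$. Expressing the $w_j$ through symbols of elements of $\cI$, we see that the reduced denominators of these values divide a fixed polynomial in $\tL_0[\zeta']$. Up to scalars there are finitely many such divisors. Thus $\gr\mathcal S$ embeds into a free $C_0[\zeta']$-module of rank $e$. So the filtration is good, and (\ref{rkS}) follows.

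By (\ref{rkS}), the rows $Q$ that give $\phi=0$ form a module of rank at least $d-2-e$. Since $\la$ is central in $\cZ_0$, they also annihilate $\cI+\la\cI$. Passing to symbols we get $\dim\sigma(\cI+\la\cI)\leq e$. By Lemma~\ref{mu}, $(\cI+\la\cI)/\cI$ is $S$-torsion, i.e., $\la\cI_S\subset\cI_S$.
\end{proof}

\section{Recursion operators of first order}\label{fo}
Now let (\ref{sys}) be of second order, with a faithful pair of commuting fields $X_i=\la a_i-b_i$ and with $q$ given by (\ref{q}). The identities (\ref{cond}) can hold only if $\sigma(\ell)=qJ$ for an invertible matrix $J$ over $K$, so we assume this. For $N=1$ and $\rk q\geq3$, both this assumption and faithfulness follow from $G\neq0$ by Proposition~\ref{fake}. Put $\pi=\sigma(GJ)$. This is a row of tensors on $\nu$, on which the $X_i$ act by Lie derivatives.

\begin{thm}\label{first}
Suppose that either $N=1$ and $\rk q\geq3$, or $N$ is arbitrary and $\rk q=4$. Then there are unique matrices $A_i^0,B_i^0$ over $K$ such that
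\begin{equation}\label{formula}
\mathrm{Lie}_{X_i}\pi=\pi\,(\la A_i^0-B_i^0),\quad i=1,2 .
\end{equation}
The operators $A_i=a_i+A_i^0$ and $B_i=b_i+B_i^0$ satisfy (\ref{cond}) with $L=J^{-1}$ and $M=-J$. Hence (\ref{R}) is a recursion operator.
\end{thm}
\begin{proof}
Replace $\ell$ and $G$ by $J^{-1}\ell$ and $GJ$. We take $z^0=\la$ and omit the $\p_\la$-components, which vanish. Let $n$ be the order of $G$.

{\em Step 1: either $n=0$, or $n=N=1$ and $\pi$ is a bivector.}
Let $\theta,\zeta$ be independent generic points of the cone $q=0$, with spectral parameters $\mu=b_i(\theta)/a_i(\theta)$ and $\la$ respectively. Let $k$ be the order of $(\omega_1,\omega_2)$. From $X_1\omega_2=X_2\omega_1$ we get $\sigma(\omega_i)=X_i(\theta)\Xi$, where $\Xi\neq0$ is a row of $\nu$-valued rational functions of $\theta$. Vary the coefficients in $q(\zeta)=X_1(\zeta)a_2(\zeta)-X_2(\zeta)a_1(\zeta)$. We find that $(\delta q)(\zeta)$ has order $k$ and symbol
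\[
(\la-\mu)\bigl(a_1(\theta)a_2(\zeta)-a_2(\theta)a_1(\zeta)\bigr)\langle\zeta,\Xi\rangle .
\]
On the other hand, $J_{I\alpha}(\delta q)(\zeta)=\sum\zeta_i\zeta_j\,\delta(\p F_I/\p u^\alpha_{ij})$ has order at most two. The $\beta$th component of its symbol in degree two is a second derivative of $F_I$, so it is symmetric under $(\alpha,\zeta)\leftrightarrow(\beta,\theta)$. Thus $k\leq2$. As the columns of $J$ are independent, $k=2$ forces $N=1$ and the symmetry of $\langle\zeta,\Xi\rangle$ in $\theta,\zeta$.

By (\ref{G}), $n\leq k-1$. If $n=1$, the symbol of (\ref{G}) gives $\sigma(\omega_i)=\sigma(G)a_i(\theta)+X_i(\theta)w$ with $w$ polynomial in $\theta$. So $\Xi=\sigma(G)/(\la-\mu)+w$. Hence $\langle\zeta,\pi(\theta)\rangle$ is the restriction to $\mu=\la$ of the skew-symmetric function $(\la-\mu)\langle\zeta,\Xi\rangle$.

{\em Step 2: there are an invertible matrix $P$ over $\tL_0$ and matrices $\alpha_i$ over $K(\la)$ such that}
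\begin{equation}\label{P}
P\ell=0\ \text{ in }\cT,\qquad X_i(P)=P\alpha_i,\qquad \mathrm{Lie}_{X_i}\pi=\pi\alpha_i .
\end{equation}
Let first $N=1$. The assertion does not depend on the commuting basis of $\Pi$, so in proving it we use (\ref{norm}). By (\ref{rkS}) any two of the $G^r$ are dependent over $\cZ_0$. So the ratios of their nonzero symbols $\pi^r$ lie in $C_0(\zeta')$. If $n=0$, take for $P$ a nonzero $G^r$.

If $n=1$, two of the linear forms $\pi^r$, say $\pi^1$ and $\pi^2$, are independent, because $\pi$ is a nonzero bivector. From $X_i(\pi^r)\pi^1=\pi^rX_i(\pi^1)$ we get $X_i(\pi^r)=\alpha_i\pi^r$ for all $r$. Here $\alpha_i\in K(\la)$, since $\pi$ is defined over $K(\la)$. Let $P$ be a nonzero coefficient of $\pi^1$, and write $G^r=V^r\cdot P$, where $V^r$ are first-order operators in $\p_1,\dots,\p_{d-2}$. Their leading coefficients lie in $C_0$, so $v_i^r=[X_i,V^r]$ are functions. Take a nontrivial relation $Q_1V^1+Q_2V^2=0$ over $\cZ_0$. Then $Q_1v_i^1+Q_2v_i^2=0$ as operators, and comparing symbols gives $v_i^1\pi^2=v_i^2\pi^1$. Hence $v_i^1=0$, i.e., $V^1\in\cZ_0$. Now $V^1(P\ell)=G^1\ell=0$, and $P\ell=0$ by Lemma~\ref{tr}a).

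Return to the basis $X_i=\la a_i-b_i$. The operator $X_1a_2-X_2a_1$ does not depend on $\la$ and has symbol $q$. So $\ell=X_1a_2-X_2a_1+c+c_0$, where $c$ is a matrix of vector fields and $c_0$ is a matrix of functions, both over $K$. Any row $P$ of functions with $P\ell=0$ in $\cT$ therefore satisfies
\begin{equation}\label{T}
X_1(P)a_2-X_2(P)a_1\equiv Pc\pmod\Pi .
\end{equation}
If $\rk q=4$, the fields $a_1,a_2,b_1,b_2$ are independent. Write
\[
c=A_1^0b_2-A_2^0b_1+B_2^0a_1-B_1^0a_2+c'
\]
with $c'$ in a complement of their span. Then (\ref{T}) gives
\begin{equation}\label{lin}
X_i(P)=P(\la A_i^0-B_i^0).
\end{equation}
For $N\geq2$ we have $n=0$, so this applies to all rows $G^r$. By (\ref{rk}), $N$ of them are independent over $C$. By (L1) they form an invertible matrix $P$, and (\ref{P}) holds. In all cases the $\alpha_i$ are uniquely determined by $\pi$.

{\em Step 3: the $\alpha_i$ are polynomials of degree at most one in $\la$.}
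For $\rk q=4$ this is (\ref{lin}). So let $N=1$ and $\rk q=3$. It suffices to exclude finite poles, since the same argument for the pair $\la^{-1}b_i-a_i$ shows that $\alpha_i/\la$ is regular at infinity.

Suppose that $\la_0$ is a pole, enlarging $K$ by a finite extension to contain it. A superscript $\circ$ will denote substitution of $\la_0$ into the coefficients, and a dot will denote $\p_\la$. As $q$ is irreducible, $X_1^\circ,X_2^\circ$ span a plane $\Pi^\circ$. Choose $D_3,\dots,D_d$ transversal to it, and work with coefficients regular at $\la_0$. Write $\pi=g^k\pi_1$ with $g=\la-\la_0$ and $\pi_1^\circ\neq0$, and put $g_i=X_i^\circ\la_0$. Then $\alpha_i'=\alpha_i-kX_i(g)/g$ is regular, so $k\geq1$ and $(g_1,g_2)\neq0$. The residue of (\ref{T}) divided by $P$ gives
\begin{equation}\label{geo}
[X_1^\circ,X_2^\circ]=g_1a_2-g_2a_1\in\Pi^\circ .
\end{equation}
Thus $\Pi^\circ$ is involutive, and $a_i\equiv g_iw_0\pmod{\Pi^\circ}$ for some field $w_0$.

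We have $q(D_1\la_0,\dots,D_d\la_0)\neq0$. Indeed, this is a statement of linear algebra, so after a linear change in the index $i$ we may assume $g_2=0$. Then $a_2=s_1X_1^\circ+s_2X_2^\circ$, where $s_1\ne0$ since $q$ is irreducible, and the value in question is $s_1g_1^2$.

Next, $k=1$. By (\ref{P}), $g^k\ell$ lies in the right ideal generated by the commuting regular operators $X_i+\alpha'_i$. Expand it in the monomials $(X_1+\alpha_1')^{k_1}(X_2+\alpha_2')^{k_2}D_3^{k_3}\cdots D_d^{k_d}$ with coefficients on the right. The coefficient of $1$ must vanish. But it equals $k(k-1)q(D_1\la_0,\dots,D_d\la_0)g^{k-2}$ modulo $g^{k-1}$.

Choose the lifts in (\ref{G}) so that $G$ involves only $D_3,\dots,D_d$. The differential (\ref{cx}) of $(\omega_i-Ga_i)$ has order at most $n+1$. The Koszul complex remains exact over regular coefficients, so
$\omega_i=X_iW+\omega_i'$, with $W$ regular and $\omega_i'-Ga_i$ of order at most $n$. Pass to $\nu\otimes\cM$. Then $(\omega_i')^\circ$ has order at most $n$, while $(\dot\omega_i')^\circ$ has order $n+1$ and symbol $\pi_1^\circ a_i(\theta)$. For a regular $\cM$-valued field $w$ the chain rule reads
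\begin{equation}\label{chain}
[X_i^\circ,w^\circ]=[X_i,w]^\circ+g_i\dot w^\circ-w^\circ(\la_0)a_i .
\end{equation}
Therefore, modulo $\Pi^\circ$,
\[
\delta(X_i^\circ)\equiv\omega_i^\circ+a_i\delta\la_0\equiv[X_i^\circ,W^\circ]+\beta_i,\qquad\beta_i=(\omega_i')^\circ+g_i\chi,
\]
where $\chi=(\delta\la_0+W^\circ(\la_0))w_0-\dot W^\circ$ has coefficients in $\cM$.

As $\Pi^\circ$ is involutive, its variation is a cocycle of its de Rham complex, and hence so is $\beta$. That is, $[X_1^\circ,\beta_2]-[X_2^\circ,\beta_1]$ is a $K$-linear combination of $\beta_1,\beta_2$ modulo $\Pi^\circ$. Apply (\ref{chain}) to $\omega'_i$ and use $X_1\omega_2'=X_2\omega_1'$. Up to a multiple of $\chi$ by a function and terms of order at most $n$, we obtain
\[
(g_1X_2^\circ-g_2X_1^\circ)\chi\equiv g_1(\dot\omega_2')^\circ-g_2(\dot\omega_1')^\circ .
\]
On the cone $q=0$ we have $X_i^\circ(\theta)=(\la_0-\mu)a_i(\theta)$, so $\sigma(\chi)=\pi_1^\circ/(\la_0-\mu)$ there. Thus the polynomial $\sigma(\chi)$ satisfies $\pi_1^\circ a_i(\theta)\equiv X_i^\circ(\theta)\sigma(\chi)$ modulo $q$ for $i=1,2$. Restricting to the annihilator of $\Pi^\circ$ gives $a_1,a_2\in\Pi^\circ$. Then $\rk q\leq2$, a contradiction.

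{\em Step 4.} We now have (\ref{formula}), and $\la A_i-B_i=P^{-1}\circ X_i\circ P$. These two operators commute. So $[A_1,A_2]=[B_1,B_2]=0$, and
\[
\ell_0:=A_1B_2-A_2B_1=B_2A_1-B_1A_2=(\la A_1-B_1)A_2-(\la A_2-B_2)A_1 .
\]
The last expression shows that $P\ell_0=0$ in $\cT$. Hence the symbol of $\ell-\ell_0$ vanishes on the cone $q=0$. But $\ell-\ell_0$ has order at most one and coefficients in $K$, so it is zero.
\end{proof}

The RO just obtained is $R=A_1^{-1}B_1$, with $R'=B_1A_1^{-1}$ for the normalized $\ell$. Since $P(\la A_1-B_1)=0$ in $\cT$, its symbol is $\la$.

\section{Examples}\label{ex}
For $f\in\II$ we have $\omega_i(f)=-X_i\delta f$. As in the proof of Lemma~\ref{var}b), this implies $G(f)=0$, which makes $\II$ easy to compute.

\subsection*{Example 1}
The Pavlov equation $F=u_{yy}+u_{xt}+u_xu_{xy}-u_yu_{xx}=0$ has the pair
\[
X_1=\la D_x-D_y-u_xD_x,\quad X_2=\la D_y+D_t-u_yD_x,\qquad [X_1,X_2]=FD_x .
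\]
Here $J=-1$ and $\pi=-D_x$. As $[X_1,D_x]=u_{xx}D_x$ and $[X_2,D_x]=u_{xy}D_x$, formula (\ref{formula}) gives the known RO, cf.\ \cite{s1},
\[
\tilde U_x=U_y+u_xU_x-u_{xx}U,\qquad\tilde U_y=-U_t+u_yU_x-u_{xy}U .
\]
A first integral is killed by $D_x$, and hence by $D_y$ and $D_t$, so $\II=\mathbb C(\la)$. By Theorem~\ref{main}, {\em every RO of the Pavlov equation is a rational function of this one.}

\subsection*{Example 2}
For the Mart\'\i{}nez Alonso--Shabat equation $F=u_{yt}-u_zu_{xy}+u_yu_{xz}=0$ take \cite{mor}
\[
X_1=D_y-\la u_yD_x,\quad X_2=D_z-\la u_zD_x+\la D_t,\qquad[X_1,X_2]=\la^2FD_x .
\]
Now $\II$ contains both $\la$ and $t-\la z$, so there are two algebraically independent ROs. Several ROs of this equation are known \cite{mor,voj}. Theorem~\ref{main} shows that any two of its ROs commute in $\mathfrak R$.

\subsection*{Example 3}
Let $\Box=D_xD_t+v_tD_yD_t+(u-v_y)D_t^2-D_y^2$. The Manakov--Santini system $F_1=\Box u+u_t^2=0$, $F_2=\Box v=0$ has the pair, cf.\ \cite{msa,ck},
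\begin{align*}
X_1&=D_x-(\la^2+\la v_t-u+v_y)D_t-(\la u_t+u_y)\p_\la,\\
X_2&=D_y-(\la+v_t)D_t-u_t\p_\la ,
\end{align*}
with $[X_1,X_2]=-F_1\p_\la-F_2D_t$. Here $q=\sigma(\Box)$, $\Delta=q^2$, and the entries of $G$ form a basis of $\nu$. So the pair is faithful and $\II=\mathbb C$.

Setting $v=0$ gives the dispersionless KP equation, with $G=-\p_\la$. A first integral is killed by $\p_\la$, by $[X_2,\p_\la]=D_t$, and hence by $D_x$ and $D_y$. Thus {\em neither the Manakov--Santini system nor the dispersionless KP equation has an RO other than multiplication by a constant.}

\section{Concluding remarks}\label{co}
For determined systems with a nondegenerate faithful Lax pair of vector fields, we have reduced the description of ROs to that of local first integrals. For scalar second-order equations with such a pair, commuting and linear in $\la$, the search for $A_i,B_i$ in \cite{s1,s2} is replaced by formula (\ref{formula}).

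Some questions are not settled here. Theorems~\ref{main} and~\ref{first} do not cover Lax operators with zero-order matrix terms, and our ROs have local coefficients, so bilocal operators are outside their scope. For $N\geq2$ and $\rk q=3$ an RO exists by Theorem~\ref{main}, but we have not shown that it has the form (\ref{R}). We have also not studied the hereditary property.

\end{document}
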